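\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{ex}[thm]{Example}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\tS}{\widetilde{S}}
\newcommand{\tX}{\widetilde{X}}
\newcommand{\oX}{\overline{X}}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\re}{Re}

\title[BHK mirror symmetry for K3 surfaces]{A uniform proof of BHK mirror symmetry for K3 surfaces with non-symplectic automorphism}
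\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be a K3 surface defined by an invertible polynomial $x_0^m+f(x_1,x_2,x_3)$ and a group of diagonal symmetries, and let $X^T$ be its Berglund--H\"ubsch--Krawitz mirror. The invariant lattices of the natural automorphisms of order $m$ on $X$ and $X^T$ are known to be mirror lattices in the sense of Dolgachev. For composite $m$ this was established by computing the lattices one surface at a time. We give a single argument for all $m$, which constructs the required isometry and uses no classification, tables or machine computation.
\end{abstract}
\keywords{K3 surfaces, mirror symmetry, mirror lattices, Pham cycles, Mukai lattice}
\subjclass[2020]{Primary 14J28, 14J33}
\maketitle

\section*{Introduction}

Mirror symmetry comes with several recipes for the mirror of a Calabi--Yau manifold, and one would like to know that they agree wherever they overlap. This article concerns two such recipes for K3 surfaces.

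The first is BHK mirror symmetry, due to Berglund--H\"ubsch \cite{BH}, Berglund--Henningson \cite{BHe} and Krawitz \cite{Kr}. An invertible polynomial $W$ and a group $G$ of its symmetries define a K3 surface $X$. Transposing the exponents of $W$ and dualizing $G$ gives a second K3 surface $X^T$. The other recipe, LPK3 mirror symmetry, is Dolgachev's \cite{Do}. It pairs a surface polarized by a lattice $M$ with one polarized by a lattice $M^\vee$ such that $M^\perp\cong U\oplus M^\vee$.

When $W=x_0^m+f(x_1,x_2,x_3)$, both $X$ and $X^T$ carry a non-symplectic automorphism of order $m$, and the two recipes agree if one polarizes by the invariant lattices. Artebani--Boissi\`ere--Sarti \cite{ABS} proved this for $m=2$, and Comparin--Lyons--Priddis--Suggs \cite{CLPS} for odd primes. The main theorem of Comparin--Priddis \cite{CP} is the statement for all $m\neq4,8,12$, and Bott--Comparin--Priddis \cite{BCP} settled those three orders. Each of these proofs lists the pairs $(W,G)$ and finds the invariant lattice of each. Chiodo--Kalashnikov--Veniani \cite{CKV} and Chiodo--Kalashnikov \cite{CK} gave a conceptual approach for prime $m$. It relies on the classification of $p$-elementary lattices, which does not apply to composite $m$. The shape of $W$ matters: without it, diagonal automorphisms need not produce mirror lattices \cite{BCDP}.

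In what follows we prove the theorem for all $m$ at once, without determining a single invariant lattice. We compare the orthogonal complement $T$ of the invariant lattice of $X$ with the invariant part $\tS$ of the Mukai lattice of $X^T$. The surface $X$ is birational to a quotient of a Fermat surface, so $T$ contains Pham's vanishing cycles. The lattice $\tS$ contains the classes of truncated Koszul complexes. The intersection numbers in both families are the coefficients of the same product $-\prod_i(1-t^{u_i})$. After also matching some exceptional curves, we obtain an embedding $T\hookrightarrow\tS$ of finite index. Exchanging $X$ and $X^T$ shows that the index is $1$. Beyond textbook material we use two classical results: Pham's formula and the McKay correspondence in type $A$. We need no list of weight systems, no discriminant forms or uniqueness theorems for lattices, and no classification of non-symplectic automorphisms.

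Several of the ideas come from earlier work. Matching vanishing cycles with classes of sheaves on the mirror is a familiar principle; the closest instances are in Iritani \cite{Ir}, Chiodo--Iritani--Ruan \cite{CIR} and Futaki--Ueda \cite{FU}. Our truncated Koszul complexes are modelled on Orlov's equivalence \cite{Or}. The description of a surface with four monomials as a Fermat quotient is Shioda's \cite{Sh}, and Degtyarev \cite{De} studied the integral homology of such surfaces as covers of the plane. The exceptional curves that we match separately play the role of the toric correction term in Rohsiepe's work \cite{Ro}. A determinant argument similar to our last step occurs in Sheridan--Smith \cite{SS}. What we add is a description of generators for the whole of $T$, and their identification with integral classes on $X^T$.

Section~\ref{sec-background} states the classical results that we use. Section~\ref{sec-mirror} describes the two mirror constructions and states the main result, Theorem~\ref{t:main}. The proof occupies Section~\ref{sec-methods}, and Section~\ref{sec-ex} illustrates it with two examples.

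\section{Background}\label{sec-background}

\subsection{K3 surfaces and lattices}
Let $\sigma$ be an automorphism of finite order of a projective K3 surface $X$, or of a blow-up of one. We identify $H_2(X,\ZZ)$ with $H^2(X,\ZZ)$. We write $S_X(\sigma)$ for the invariant sublattice and $T_X(\sigma)$ for its orthogonal complement. Both are primitive and nondegenerate in a unimodular lattice, so
\begin{equation}\label{e:det}
|\det S_X(\sigma)|=|\det T_X(\sigma)|.
\end{equation}
For a K3 surface, the Mukai pairing on $H^0\oplus H^2\oplus H^4$ is $(r,D,s)\cdot(r',D',s')=D\cdot D'-rs'-r's$. With $U$ the hyperbolic plane, the invariant part of this lattice is
\[
\tS_X(\sigma)=H^0(X,\ZZ)\oplus S_X(\sigma)\oplus H^4(X,\ZZ)\cong U\oplus S_X(\sigma).
\]
A line bundle $\cL$ has Mukai vector $v(\cL)=(1,\cL,1+\cL^2/2)$, and Riemann--Roch reads $v(\cL)\cdot v(\cL')=-\chi(\cL\otimes\cL'^{-1})$.

\subsection{Fermat surfaces}
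Let $q\geq3$. The group $(\ZZ/q)^3$, with basis $u_1,u_2,u_3$, acts on the surface $\eta_1^q+\eta_2^q+\eta_3^q=1$, where $u_j$ multiplies $\eta_j$ by $e^{2\pi i/q}$. Put $u_0=-u_1-u_2-u_3$. In a group ring, we write $t^a$ for the element corresponding to $a$.

\begin{thm}[Pham \cite{Ph}; see also {\cite[\S2]{Lo}}]\label{t:pham}
Let $\Sigma$ be the triangle of points with nonnegative real coordinates, and let $e$ be the cycle $(1-t^{u_1})(1-t^{u_2})(1-t^{u_3})\Sigma$. Then
\[
\sum_a(e\cdot t^ae)\,t^a=-\prod_{i=0}^3(1-t^{u_i}).
\]
The translates of $e$ generate the primitive homology of the projective Fermat surface.
\end{thm}

\subsection{Singularities of type $A$}
Let a finite diagonal subgroup of $\SL_2(\CC)$ act on the coordinates of $\CC^2$ through the characters $\pm u$. Let $\pi$ be the minimal resolution of the quotient. For a character $a$, let $\cO(a)$ be the sheaf on the quotient formed by the functions of character $a$.

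\begin{thm}[McKay correspondence; \cite{GV}, {\cite[\S1.5, \S2.1]{KV}}]\label{t:mckay}
The sheaves $\cL_a=\pi^*\cO(a)/\mathrm{torsion}$ are line bundles, and $R\pi_*(\cL_a\otimes\cL_b^{-1})=\cO(a-b)$. The exceptional curves can be labelled by the nonzero characters, in the order $D_u,D_{2u},\dots,D_{-u}$ along the chain, so that $\cL_b\cdot D_a=\delta_{a,b}$.
\end{thm}

\section{Mirror symmetry}\label{sec-mirror}

\subsection{Mirror symmetry for K3 surfaces}
We use Dolgachev's notion \cite{Do} in the form adopted in \cite{CP}.

\begin{defn}
Let $M$ and $M'$ be primitive hyperbolic sublattices of the Picard lattices of K3 surfaces $X$ and $X'$. Then $(X',M')$ is an \emph{LPK3 mirror} of $(X,M)$ if the orthogonal complement of $M$ in $H^2(X,\ZZ)$ is isometric to $U\oplus M'$.
\end{defn}

If $\sigma$ is non-symplectic of finite order, then $S_X(\sigma)$ is orthogonal to the holomorphic $2$-form and contains an ample class. It is therefore an admissible choice of $M$.

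\subsection{Quasihomogeneous polynomials and diagonal symmetries}
Consider a polynomial
\[
W=y_0+y_1+y_2+y_3,\qquad y_i=\prod_{j=0}^3x_j^{n_{ij}},
\]
quasihomogeneous of degree $d$ for positive weights $w_0,\dots,w_3$. We assume that it is \emph{invertible}: the matrix $N=(n_{ij})$ is nonsingular, and the origin is the only critical point. We also assume $d=\sum w_i$, which is the condition for the weight system to be among the 95 of Reid and Yonemura.

As the $x_i$-axis is not critical, $W$ contains a monomial $x_i^a$ or $x_i^ax_j$ with $j\neq i$. Here $a\geq2$, because $w_i+w_j<d$. These four monomials are distinct, and we number them so that
\begin{equation}\label{e:entries}
n_{ii}\geq2,\qquad n_{ij}\in\{0,1\}\quad(i\neq j).
\end{equation}

In additive notation, the diagonal symmetries of $W$ form the group $G_W=N^{-1}\ZZ^4/\ZZ^4$. The subgroup $J_W$ is generated by $(w_0/d,\dots,w_3/d)$, and $\SL_W$ consists of the elements whose entries have integral sum.

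\subsection{K3 surfaces from $(W,G)$}
Let $J_W\subseteq G\subseteq\SL_W$. The quotient by $G$ of $\{W=0\}\subset\PP(w_0,\dots,w_3)$ is denoted $Y_{W,G}$, and its minimal resolution $X_{W,G}$ is a K3 surface. From now on
\begin{equation}\label{e:W}
W=x_0^m+f(x_1,x_2,x_3).
\end{equation}
Multiplying $x_0$ by $e^{2\pi i/m}$ defines a non-symplectic automorphism $\sigma_m$ of $X_{W,G}$.

\subsection{BHK mirror symmetry}
Let $n_0,\dots,n_3\in\ZZ^4$ be the columns of $N$. In new variables $z_0,\dots,z_3$, put
\[
W^T=\sum_jz^{n_j},\qquad G^T=\{g\in G_{W^T}: g\cdot Nh\in\ZZ\text{ for all }h\in G\}.
\]
It is a standard part of the construction that $(W^T,G^T)$ satisfies the same conditions as $(W,G)$, and that transposing twice returns $(W,G)$; see \cite{Kr,ABS}. The K3 surface $X^T=X_{W^T,G^T}$ is the \emph{BHK mirror} of $X=X_{W,G}$. Since $W^T$ again has the form \eqref{e:W}, the mirror has an automorphism $\sigma_m^T$.

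\subsection{Main theorem}

\begin{thm}\label{t:main}
Let $W$ be an invertible polynomial of the form \eqref{e:W}, with any $m\geq2$, whose weight system is one of the 95. Let $J_W\subseteq G\subseteq\SL_W$. Then
\[
T_X(\sigma_m)\cong U\oplus S_{X^T}(\sigma_m^T).
\]
That is, $(X^T,S_{X^T}(\sigma_m^T))$ is an LPK3 mirror of $(X,S_X(\sigma_m))$.
\end{thm}

\section{Methods}\label{sec-methods}

We write $\sigma$ for both automorphisms, and $Y$, $Y^T$ for the two singular surfaces. The lattices to be compared are
\[
T=T_X(\sigma)\qquad\text{and}\qquad\tS=\tS_{X^T}(\sigma).
\]

\subsection{The data shared by the two surfaces}
Let $u_0,\dots,u_3$ be the standard basis of $\ZZ^4$, and let $c=\sum u_i$. The fractional weights of $W^T$ define a linear form $\deg$ with
\[
\deg u_i>0,\qquad\deg u_0=1/m,\qquad\deg n_j=\deg c=1.
\]
Let $\Lambda\subset\ZZ^4$ consist of the vectors $Nh$, where $h\in\QQ^4$ represents an element of $G$. It contains the $n_j$, and it contains $c$ because $J_W\subseteq G$. Since $\deg(Nh)=\sum h_j$ and $G\subseteq\SL_W$, we have $\deg\Lambda=\ZZ$. Put
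\[
L=\ZZ^4/(\Lambda\cap\ker\deg),\qquad A=\ZZ^4/\Lambda=L/\ZZ c,\qquad P=\prod_{i=0}^3(1-t^{u_i})=\sum_{a\in L}P(a)t^a.
\]
Note that $P(c-a)=P(a)$. Let $\overline P$ be the image of $P$ in $\ZZ[A]$.

\emph{On the mirror, $L$ is the grading group.} By definition $G^T$ is the annihilator of $\Lambda$. Hence $L$ is the character group of $\Gamma=\CC^*\cdot G^T\subset(\CC^*)^4$, and $Y^T=(\{W^T=0\}\setminus0)/\Gamma$. The variable $z_i$ has character $u_i$, and $W^T$ has character $c$. For $p\in Y^T$, let $L_p\subset L$ be generated by the $u_i$ with $z_i(p)\neq0$. The stabilizer $\Gamma_p$ has character group $L/L_p$. Near $p$ the surface is $\CC^2/\Gamma_p$, and $\Gamma_p\subset\SL_2(\CC)$ because $W^T$ and $z_0z_1z_2z_3$ have the same character.

\emph{On $Y$, the group $A$ is a Galois group.} Let $Z\subset Y$ be the open set $x_0x_1x_2x_3\neq0$. In the coordinates $(\log y_i)/2\pi i$, the torus containing $Z$ is $\CC^4/(\Lambda+\CC c)$. So $Z$ is an unramified cover, with group $A$, of the complement of the four lines $y_i=0$ in the plane $\{\sum y_i=0\}\subset\PP^3$. A loop around $y_i=0$ acts as $u_i$, and $\sigma$ acts as $u_0$.

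Choose $q\geq3$ with $q\ZZ^4\subset\Lambda$. The quotient $\oX$ of the projective Fermat surface of degree $q$ by the image of $\Lambda$ is a compactification of $Z$, finite over the plane. Its points over $y_i=y_j=0$ form a copy of $A/\langle u_i,u_j\rangle$. Near each of them, $\oX$ is the toric surface given by the positive quadrant and the lattice $\Lambda\cap(\ZZ u_i+\ZZ u_j)$. Let $\tX$ be the minimal resolution of $\oX$. The components of $\tX\setminus Z$ will be called \emph{boundary curves}. They are the exceptional curves and four irreducible curves over the four lines.

\subsection{The curves moved by $\sigma$}
Call $i\in\{1,2,3\}$ \emph{special} if the two elements $u_j$ with $j\neq0,i$ do not generate $A$. We write everything about special indices for $i=1$. It is understood to be repeated for each special index, and lists of generators include the contributions of all of them.

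Suppose that $1$ is special. Put $\ZZ^2=\ZZ u_2+\ZZ u_3$ and $\Lambda'=\Lambda\cap\ZZ^2$. Let $A'\subset A$ and $L'\subset L$ be the images of $\ZZ^2$. The form $\tau(\alpha)=\alpha_0-\alpha_1$ on $\ZZ^4$ has kernel $\ZZ^2+\ZZ c$, so it identifies $A/A'$ with $\ZZ/\ell$ for some $\ell>1$. For $j=2,3$ the number $\tau(n_j)=-n_{1j}$ is divisible by $\ell$, hence zero by \eqref{e:entries}. Thus
\[
y_1\text{ is a power of }x_1,\qquad n_2,n_3\in\Lambda',\qquad c\in L',\qquad L/L'=A/A'=\ZZ/\ell.
\]

There are $\ell$ points of $\oX$ over $y_2=y_3=0$, and $\sigma$ permutes them cyclically. Let $\nu_0,\dots,\nu_K\in\Lambda'$ be the primitive vectors of the fan resolving such a point, starting on the $u_2$-axis. Let $E_1,\dots,E_{K-1}$ be the exceptional curves. For $1\leq s\leq K$, let $\mu_s$ be the linear form on $\RR^2$ with $\mu_s(\nu_{s-1})=\mu_s(\nu_s)=1$. It is integral on $\Lambda'$, so it induces a character $A'\to\QQ/\ZZ$. The cones of this fan correspond to points of the mirror, as follows.

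\begin{lem}\label{l:fan}
The set $Y^T\cap\{z_0=z_1=0\}$ has $K$ points, none of which arises from another special index. They can be numbered $p_1,\dots,p_K$ so that, with $k_s=[L':L_{p_s}]$:
\begin{enumerate}
\item $\deg\nu_s=1$ and $E_s^2=-k_s-k_{s+1}$ for $0<s<K$, and $k_s=1$ for $1<s<K$;
\item $L_{p_s}\to A'$ is onto with kernel $\ZZ k_sc$, and $\mu_s$ is induced by the function $\deg/k_s$ on $L_{p_s}$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\nu=(-\beta,\gamma)$ generate $\Lambda'\cap\ker\deg$, with $\beta,\gamma>0$. Then $n_2,\nu$ is a basis of $\Lambda'$, and $L'=\ZZ^2/\ZZ\nu$. By \eqref{e:entries}, $n_3=n_2+\kappa\nu$ with $\kappa\geq1$. The vectors $n_2,n_2+\nu,\dots,n_3$ have degree $1$ and bound $\kappa$ regular cones, for which $\mu_s=\deg$. On the mirror, the points in question are the zeros of $z^{n_2}+z^{n_3}$. Those with $z_2z_3\neq0$ are given by $(z^\nu)^\kappa=-1$. There are $\kappa$ of them, each with $L_p=L'$. We assign them to these cones in any order.

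If $n_{32}=0$, then $n_2$ lies on the $u_2$-axis and there is no point with $z_3=0$. If $n_{32}=1$, the vector $\nu_0=\gamma n_2-\nu$ lies on that axis and spans one more regular cone with $n_2$. In this case there is also one more point $p_1$, given by $z_3=0$, with $L_{p_1}=\ZZ u_2$. The group $L'/L_{p_1}$ is cyclic of order $\gamma$, generated by $u_3\equiv c$. As $\deg\nu_0=\gamma$, the forms $\mu_1$ and $\deg/\gamma$ agree on the $u_2$-axis. This proves (2) for $p_1$, with $k_1=\gamma$. The other end of the fan is symmetric.

For each cone we now have $\nu_s-\nu_{s-1}=\nu$, except that an added first cone has $\nu_1-\nu_0=\nu-(k_1-1)\nu_1$, and an added last cone has $\nu_K-\nu_{K-1}=\nu+(k_K-1)\nu_{K-1}$. Hence $\nu_{s-1}+\nu_{s+1}=(k_s+k_{s+1})\nu_s$. So this fan is the minimal resolution, and (1) holds. Finally, if one of the points has $z_3=0$, then $y_3$ involves $x_2$, so $3$ is not special; likewise for $z_2=0$.
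\end{proof}

\begin{lem}\label{l:model}
The only boundary curves moved by $\sigma$ are the copies of the $E_s$ for the special indices. Moreover $T=T_{\tX}(\sigma)$.
\end{lem}

\begin{proof}
The curves over one point of $\oX$ are distinguished by the orders of vanishing of the $y_i$. So $\sigma$ preserves each of them if it fixes the point. It moves the points over $y_i=y_j=0$ only if $u_0\notin\langle u_i,u_j\rangle$, which gives the first claim.

Since $X$ is the minimal model, there is an equivariant birational morphism $\tX\to X$. It contracts the boundary curves on which the holomorphic $2$-form vanishes. That form is the residue of $x_0x_1x_2x_3/W$ times the invariant $3$-form of the torus, and $x_0x_1x_2x_3=\prod y_i^{\deg u_i}$. Near $y_2=y_3=0$, in the chart $y_0=1$, it is therefore a unit times
\[
y_2^{\deg u_2}y_3^{\deg u_3}\,\frac{dy_2}{y_2}\wedge\frac{dy_3}{y_3}.
\]
Its order along $E_s$ is $\deg\nu_s-1=0$. Thus all contracted curves are $\sigma$-invariant, and blowing them down does not change $T_{\tX}(\sigma)$.
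\end{proof}

\subsection{Generators of $T$}
The group $A$ is a subgroup of the real $3$-torus $\TT=\RR^4/(\Lambda+\RR c)$. The arguments of the $y_i$, divided by $2\pi$, give an $A$-equivariant map
\[
\arg\colon Z\longrightarrow\TT\setminus A.
\]
It misses $A$ because four numbers with the same argument cannot add up to zero. Orient $\TT$, and let $e_a$ be the boundary of a small ball around $a\in A$.

\begin{lem}\label{l:pham}
The map $\arg$ is a homotopy equivalence. The resulting classes $e_a\in H_2(\tX,\ZZ)$ satisfy
\begin{equation}\label{e:pham}
e_a\cdot e_b=-\overline P(a-b).
\end{equation}
If $\Pi$ is the group they generate, then $H_2(\tX,\QQ)$ is the orthogonal direct sum of $\Pi_\QQ$ and the span of the boundary curves.
\end{lem}

\begin{proof}
The first claim is a case of a theorem of Hattori \cite{Ha}; here is a direct argument. We may divide by $A$ and set $y_0=-1$. By scaling, $\{y\in(\CC^*)^3:\sum y_i=1\}$ is a deformation retract of $H=\{y\in(\CC^*)^3:\re\sum y_i>0\}$. The argument map sends the open set $H$ onto $(\RR/\ZZ)^3\setminus[\frac14,\frac34]^3$ with convex fibres, so it is a homotopy equivalence onto that set. The inclusion of that set in the complement of $(\frac12,\frac12,\frac12)$ is also one.

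Let $\lambda\colon[0,1]\to\CC$ be the circle $|y-1|=2$, parametrized by its argument. Then $\lambda\times\lambda\times\lambda$ maps $\partial[0,1]^3$ into $H$ and represents the sphere around $(\frac12,\frac12,\frac12)$. Lift it by $\eta_i=y_i^{1/q}$ to $\{\eta\in\CC^3:\re\sum\eta_i^q>0\}$, which retracts by scaling onto the affine Fermat surface. Inside the star-shaped set $|\eta^q-1|\leq2$, deform the path $\lambda^{1/q}$, with fixed ends, to two segments meeting at $0$. This turns the sphere into Pham's cycle $\pm e$.

So the $e_a$ are, up to a common sign, the images of the translates of $e$, represented in an unramified cover of $Z$. Summing Theorem~\ref{t:pham} over the group of this cover gives \eqref{e:pham}. The same theorem shows that the $e_a$ and a curve over a line span $H_2(\oX,\QQ)$. Hence the $e_a$ and the boundary curves span $H_2(\tX,\QQ)$. They are orthogonal because the $e_a$ lie in $Z$, and the sum is direct because the intersection form is nondegenerate.
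\end{proof}

Let $\pr$ be the orthogonal projection onto $\Pi_\QQ$. Since $1-t^{u_i}$ divides $\overline P$, formula \eqref{e:pham} shows that the sum of the $e_a$ over a coset of $\langle u_i\rangle$ is orthogonal to $\Pi_\QQ$. Therefore
\begin{equation}\label{e:nofix}
\text{these sums vanish, and no $u_i$ fixes a nonzero vector of $\Pi_\QQ$.}
\end{equation}
Taking $i=0$, we see that $S_{\tX}(\sigma)_\QQ$ is spanned by $\sigma$-invariant sums of boundary curves.

Suppose again that $1$ is special. Then $\tau$ induces a fibration $\TT\to\RR/\ell\ZZ$ with fibre $\RR^2/\Lambda'$. Let $V\subset\tX$ be the preimage of a small bidisc around $y_2=y_3=0$. On it $y_1/y_0$ is close to $-1$, and $\arg$ is a homotopy equivalence from $Z\cap V$ to $\TT'=\tau^{-1}(\ZZ+[\frac14,\frac34])$. For $j\in\ZZ/\ell$, let $V_j$ be the component of $V$ corresponding to $\tau=j-\frac12$, and let $E_{s,j}$ be the copy of $E_s$ in it. Thus $\sigma E_{s,j}=E_{s,j+1}$. Put
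\[
F_{s,j}=E_{s,j}-E_{s,j+1}\quad(0<s<K),\qquad C_{jj'}=2\delta_{j,j'}-\delta_{j,j'+1}-\delta_{j+1,j'}.
\]
By Lemmas~\ref{l:model} and \ref{l:pham}, $T_\QQ=(1-\sigma)H_2(\tX,\QQ)$ is spanned by the $e_a$ and the $F_{s,j}$, and
\begin{equation}\label{e:F}
e_a\cdot F_{s,j}=0,\qquad F_{s,j}\cdot F_{s',j'}=(E_s\cdot E_{s'})\,C_{jj'}.
\end{equation}
Classes $F_{s,j}$ belonging to different special indices are orthogonal. Below, $\{x\}$ is the fractional part of $x$.

\begin{prop}\label{p:gen}
The lattice $T$ is generated by $\Pi$, the class $\xi=\sum_{a\in A}\{\deg a\}e_a$, and classes $\xi_{s,j}$, for $1\leq s\leq K$ and $j\in\ZZ/\ell$, which satisfy
\begin{equation}\label{e:xi}
\pr\xi_{s,j}\equiv\sum_{a\in A'}\mu_s(a)\,e_{a+ju_0}\pmod\Pi,\qquad
\xi_{s,j}\cdot F_{s',j'}=\epsilon\,(\delta_{s,s'}-\delta_{s,s'+1})\,C_{jj'}.
\end{equation}
The sign $\epsilon=\pm1$ depends only on the special index.
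\end{prop}

\begin{proof}
\emph{Tori.} Let $\mu\colon\TT\to\RR/\ZZ$ be a nonzero character. For $\theta\notin\mu(A)$, the level set $M_\theta=\mu^{-1}(\theta)$, co-oriented by $\mu$, is a cycle in $\TT\setminus A$. When $\theta$ increases past $\mu(a)$, its class gains $e_a$. So the mean of $\pr M_\theta$ over $0<\theta<1$ is congruent modulo $\Pi$ to any one of its values minus $\sum_a\{\mu(a)\}e_a$. Translation by $u_2$ takes $M_\theta$ to $M_{\theta+\mu(u_2)}$, and therefore fixes the mean. By \eqref{e:nofix} the mean is zero, so
\begin{equation}\label{e:mean}
\pr M_\theta\equiv\sum_a\mu(a)e_a\pmod\Pi.
\end{equation}
Here $\pr M_\theta=M_\theta$, since the cycle lies in $Z$.

The level sets generate $H_2(\TT,\ZZ)$, so together with the $e_a$ they generate $H_2(Z,\ZZ)$. Every character of $A$ is the restriction of some $\mu$. Because $mu_0=0$ in $A$ and $\deg u_0=1/m$, such a character is a multiple of $\deg$ plus a character vanishing on $u_0$. The latter contributes nothing to \eqref{e:mean}, by \eqref{e:nofix}. Hence the image of $H_2(Z,\ZZ)$ in $H_2(\tX,\ZZ)$ is $\Pi+\ZZ\xi$. It lies in $T$.

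\emph{Cylinders.} Let $1$ be special, and consider the slab
\[
\{\rho u_0+\alpha:\ |\rho-j|\leq\tfrac12,\ \alpha\in\RR^2/\Lambda'\}\subset\TT.
\]
It meets $A$ in $ju_0+A'$. A general level set of $\mu_s(\alpha)$ in the slab is a cylinder, which defines a class in $H_2(\TT\setminus A,\TT')=H_2(Z,Z\cap V)$. Each component of $V$ retracts onto a chain of rational curves or a point. So $H_2(\tX,V)$ is the quotient of $H_2(\tX)$ by the exceptional curves in $V$, and $\pr$ is defined on it. The slab is invariant under $u_2$. The argument for \eqref{e:mean} therefore applies word for word, and shows that the cylinder has the projection stated in \eqref{e:xi}.

One end of the cylinder is carried to the other by $\sigma$. Each end has class $\pm(\nu_s-\nu_{s-1})\in\Lambda'$. The sign does not depend on $s$ or $j$, because the bases $\nu_{s-1},\nu_s$ all have the same orientation. For $0\leq s\leq K$, let $\Delta_s\subset V_j$ be a small disc transverse to the boundary curve of the ray $\nu_s$; its boundary has class $\nu_s$. We can thus close up the cylinder, represented by a chain in $Z$, by adding $\epsilon(1-\sigma)(\Delta_s-\Delta_{s-1})$. Call the resulting cycle $\xi_{s,j}$. Only the discs meet the boundary curves. This gives the second formula in \eqref{e:xi}. It also shows that $\xi_{s,j}$ is orthogonal to all invariant sums of boundary curves, so $\xi_{s,j}\in T$.

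\emph{Generation.} Let $x\in T$. Then $x$ is orthogonal to the invariant boundary curves, and $\sum_jx\cdot E_{s,j}=0$. For $0<s<K$, the class $\xi_{1,j}+\dots+\xi_{s,j}$ has intersection number $\epsilon$ with $E_{s,j}$, $-\epsilon$ with $E_{s,j+1}$, and $0$ with all other boundary curves. (The curve of the ray $\nu_0$ lies over a line and is invariant.) After subtracting such classes, $x$ is orthogonal to every boundary curve. It then comes from $H_2(Z,\ZZ)$, by the exact sequence
\[
H_2(Z)\longrightarrow H_2(\tX)\longrightarrow H_2(\tX,Z)=H^2(\tX\setminus Z).\qedhere
\]
\end{proof}

\subsection{The corresponding vectors on the mirror}
Let $\pi\colon X^T\to Y^T$ be the resolution. For $a\in L$, let $\cO(a)$ be the sheaf on $Y^T$ of functions of character $a$. Put
\[
\cL_a=\pi^*\cO(a)/\text{torsion},\qquad v_a=v(\cL_a).
\]
The automorphism $\sigma$ preserves the grading, so $v_a\in\tS$. Let $h(a)$ be the dimension of the piece of character $a$ of $\CC[z]/(W^T)$. This ring is Gorenstein of dimension $3$, and it is its own graded canonical module because $c=\sum u_i$. Hence the cohomology groups of $\cO(a)$ have dimensions $h(a),0,h(-a)$. Theorem~\ref{t:mckay} and the Hilbert series of a hypersurface give
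\begin{equation}\label{e:hilb}
v_a\cdot v_b=-h(a-b)-h(b-a),\qquad P\cdot\sum_ah(a)t^a=1-t^c.
\end{equation}

The set $\Omega=\{a\in L:0\leq\deg a<1\}$ maps bijectively to $A$. For $a\in\Omega$, define the class of a truncated Koszul complex,
\[
\hat e_a=\sum_{b\in\Omega}P(a-b)\,v_b\in\tS.
\]
We regard these vectors as indexed by $A$, and write $\hat\Pi$ for the group they generate.

Let $D_{p,a}$, for $0\neq a\in L/L_p$, be the exceptional curves over $p\in Y^T$, labelled as in Theorem~\ref{t:mckay}. Put
\[
o=(0,0,-1),\qquad o_{p,a}=(0,D_{p,a},0)\quad(a\neq0),\qquad o_{p,0}=o-\sum_{a\neq0}o_{p,a}.
\]
For every $b\in L$ we have
\begin{equation}\label{e:vo}
v_b\cdot o=1,\qquad v_b\cdot o_{p,a}=\begin{cases}1&b\in a+L_p,\\0&\text{otherwise.}\end{cases}
\end{equation}
Let $p=p_s$ be a point from Lemma~\ref{l:fan}. Since $\sigma$ fixes $p$ and the classes $\cL_b$, we have $o_{p,a}\in\tS$. Also $\partial W^T/\partial z_0$ and $z_0$ vanish at $p$, so $z_0$ is one of the coordinates in the chart $\CC^2/\Gamma_p$. Theorem~\ref{t:mckay} then gives
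\begin{equation}\label{e:oo}
o_{p,a}\cdot o_{p,b}=-2\delta_{a,b}+\delta_{a,b+u_0}+\delta_{a+u_0,b}\qquad(a,b\in L/L_p).
\end{equation}
Let $f_{s,j}$ be the sum of the $k_s$ vectors $o_{p_s,a}$ with $a\in(ju_0+L')/L_{p_s}$, and put
\[
\hat F_{s,j}=f_{s,j}-f_{s+1,j}\qquad(0<s<K).
\]
By \eqref{e:oo},
\begin{equation}\label{e:oF}
o_{p_s,a}\cdot\hat F_{s',j'}=-(\delta_{s,s'}-\delta_{s,s'+1})\,C_{jj'}\qquad\text{for }a\in ju_0+L'.
\end{equation}

\begin{lem}\label{l:gram}
The vectors $\hat e_a,\hat F_{s,j}$ have the same intersection numbers as $e_a,F_{s,j}$.
\end{lem}

\begin{proof}
Consider the $\Omega\times\Omega$ matrices $\mathsf P=(P(a-b))$ and $\mathsf H=(h(a-b))$. Both are unitriangular when $\Omega$ is ordered by degree, and $\mathsf{PH}=1$ by \eqref{e:hilb}. So the Gram matrix of the $\hat e_a$ is
\[
-\mathsf P(\mathsf H+\mathsf H^t)\mathsf P^t=-(\mathsf P^t+\mathsf P).
\]
Its entries are $-P(a-b+c)-P(a-b)$. This equals $-\overline P(a-b)$, because $P$ is supported in degrees $[0,1]$ and $|\deg(a-b)|<1$.

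By \eqref{e:vo}, $v_b\cdot f_{s,j}$ does not depend on $s$, so $\hat F_{s,j}$ is orthogonal to $\hat\Pi$. By \eqref{e:oF}, the product $\hat F_{s,j}\cdot\hat F_{s',j'}$ is $-(k_s+k_{s+1})C_{jj'}$ for $s'=s$, it is $k_{s+1}C_{jj'}$ for $s'=s+1$, and it is $0$ for $s'>s+1$. This agrees with \eqref{e:F} by Lemma~\ref{l:fan}(1). Different special indices involve different points, so their vectors are orthogonal.
\end{proof}

\begin{lem}\label{l:span}
The vectors $\hat e_a,\hat F_{s,j}$ span $\tS_\QQ$.
\end{lem}

\begin{proof}
The surface $Y^T/\sigma$ is a finite quotient of the weighted plane with coordinates $z_1,z_2,z_3$, so $H^2(Y^T,\QQ)^\sigma$ has dimension one. If $\cO(a)$ is an ample line bundle, then $v_0,v_a,v_{2a}$ span $H^0\oplus\QQ\cL_a\oplus H^4$. Consequently a vector of $\tS_\QQ$ orthogonal to all $v_b$ is a combination of exceptional curves.

This applies to $\sum_{b\in L}P(a-b)v_b$ for any $a\in L$, by \eqref{e:hilb} and the symmetry $P(c-a)=P(a)$. That vector is also orthogonal to the exceptional curves, by \eqref{e:vo}, since each $L_p$ contains some $u_i$. So it is zero. By induction on the degree, upwards and downwards, these Koszul relations express every $v_b$ through those with $b\in\Omega$. As $\mathsf P$ is unitriangular, $\hat\Pi$ contains every $v_b$.

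Now let $v\in\tS_\QQ$ be orthogonal to all $\hat e_a$ and $\hat F_{s,j}$. We must show that $v=0$. By the above, $v=\sum_{p,a}\phi_p(a)o_{p,a}$ for functions $\phi_p$ on $L/L_p$ with $\phi_p(0)=0$ and $\phi_{\sigma p}=\phi_p$. Expand them in characters of $L$, as $\phi_p=\sum_{g\in\Gamma_p}\phi_{p,g}\,g$. By \eqref{e:vo}, $\sum_p\phi_p=0$ as a function on $L$. So for each $g\neq1$,
\begin{equation}\label{e:sum}
\sum_{p\,:\,g\in\Gamma_p}\phi_{p,g}=0.
\end{equation}
It suffices to show that every term here vanishes, for then each $\phi_p$ is constant, hence zero.

The points in \eqref{e:sum} are the points of $Y^T$ in the coordinate subspace of $\CC^4$ fixed by $g$. They are singular points, so they are finite in number and the subspace has dimension at most $2$. If it involves at most one of $z_1,z_2,z_3$, the points lie in one $\sigma$-orbit. The terms are then equal, and so they vanish.

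Otherwise the subspace is, say, $z_0=z_1=0$. Since $W^T$ is not identically zero on it, $g(c)=1$. Thus $g$ is a nontrivial character of $A/\langle u_2,u_3\rangle$. So $1$ is special, $g(u_0)\neq1$, and the points are $p_1,\dots,p_K$. By \eqref{e:oo},
\[
v\cdot\sum_jg(u_0)^{-j}f_{s,j}=-|1-g(u_0)|^2\,\ell\,k_s\,\phi_{p_s,g}.
\]
The left side does not depend on $s$, because $v$ is orthogonal to the $\hat F_{s,j}$. So the terms of \eqref{e:sum} are positive multiples of one number, and again they vanish.
\end{proof}

In particular $\hat\Pi_\QQ$ is nondegenerate, and we write $\pr$ also for the orthogonal projection onto it. The last lemma is the mirror counterpart of \eqref{e:mean}.

\begin{lem}\label{l:proj}
Let $B\subset L$ be a subgroup that contains one of $u_2,u_3$ and whose image in $A$ contains both. Write $B\cap\ZZ c=\ZZ kc$ with $k>0$, and let $\cC$ be a coset of $B$. Suppose that $x\in\tS$ has $v_b\cdot x=1$ for $b\in\cC$ and $v_b\cdot x=0$ for all other $b$. Then
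\[
\pr x=\sum_{a\in\cC,\ 0\leq\deg a<k}\frac{\deg a}{k}\,\hat e_a.
\]
\end{lem}

\begin{proof}
Say $u_2\in B$. Put $Q=P/(1-t^{u_2})$, and let $R$ be the sum of the $t^b$ with $b\in\cC$ and $0\leq\deg b<\deg u_2$. For $a\in\Omega$, the number $\hat e_a\cdot x$ is the coefficient of $t^a$ in
\[
P\cdot\sum_{b\in\cC,\ \deg b\geq0}t^b=QR.
\]
As $QR$ is supported in $\Omega$, we may read this coefficient in $\ZZ[A]$.

Let $\Theta\in\QQ[A]$ be the right side of the asserted formula, with $t^a$ in place of $\hat e_a$. It is supported on the image $\overline\cC=\cC/\ZZ kc$ of $\cC$ in $A$, where its coefficients are $\{\deg a/k\}$. Hence in $\QQ[A]$
\[
(1-t^{u_2})\Theta=\frac{\deg u_2}{k}\sum_{a\in\overline\cC}t^a-R.
\]
The factor $1-t^{u_3}$ of $Q$ kills the sum over $\overline\cC$, so $-\overline P\Theta=QR$. By Lemma~\ref{l:gram}, both sides of the asserted formula therefore have the same product with every $\hat e_a$.
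\end{proof}

\subsection{Proof of the main theorem}
The spaces $T_\QQ$ and $\tS_\QQ$ are nondegenerate. By Lemmas~\ref{l:gram} and \ref{l:span}, they have spanning families with the same Gram matrix. So there is an isometry
\[
\Phi\colon T_\QQ\xrightarrow{\ \sim\ }\tS_\QQ,\qquad e_a\mapsto\hat e_a,\qquad F_{s,j}\mapsto-\epsilon\hat F_{s,j}.
\]
We check that it takes the generators of Proposition~\ref{p:gen} into $\tS$. This is clear for $\Pi$. The vector $o$ is orthogonal to the $\hat F_{s,j}$, so Lemma~\ref{l:proj} with $B=L$ gives $\Phi(\xi)=\pr o=o$.

Next apply Lemma~\ref{l:proj} to $x=o_{p_s,ju_0}$ and $\cC=ju_0+L_{p_s}$, where $0\leq j<\ell$. By Lemma~\ref{l:fan}(2),
\[
\pr x\equiv\sum_{a\in A'}\Bigl(\mu_s(a)+\frac{j}{mk_s}\Bigr)\hat e_{a+ju_0}\pmod{\hat\Pi}.
\]
The constant $j/mk_s$ contributes zero, by \eqref{e:nofix}. Comparing with \eqref{e:xi}, we find that $x$ and $\Phi(\xi_{s,j})$ have the same projection modulo $\hat\Pi$. By \eqref{e:xi} and \eqref{e:oF}, they also have the same product with every $\hat F_{s',j'}$; for the other special indices both products are zero. Hence
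\[
\Phi(\xi_{s,j})\in o_{p_s,ju_0}+\hat\Pi\subset\tS.
\]

Thus $\Phi(T)$ is a sublattice of finite index in $\tS\cong U\oplus S_{X^T}(\sigma)$. By \eqref{e:det},
\[
|\det S_X(\sigma)|=[\tS:\Phi(T)]^2\,|\det S_{X^T}(\sigma)|\geq|\det S_{X^T}(\sigma)|.
\]
The same argument, starting from $(W^T,G^T)$, gives the opposite inequality. So the index is $1$, and $\Phi$ is an isometry from $T_X(\sigma)$ onto $U\oplus S_{X^T}(\sigma)$. This proves Theorem~\ref{t:main}.\qed

\section{Examples}\label{sec-ex}

These examples illustrate the notation and play no part in the proof. By \eqref{e:pham}, the rank of $\Pi$ is the number of characters of $A$ that are nontrivial on all four $u_i$.

\begin{ex}
Take $W=x_0^9+x_1^3+x_1x_2^{12}+x_3^2$ and $G=J_W$, as in \cite[Examples 4.1 and 4.2]{CP}. Then $L=\ZZ$ and $A=\ZZ/36$, with $(u_0,\dots,u_3)=(4,11,3,18)$. The only special index is $1$, with $\ell=3$. The fan has vectors $(12,0),(6,1),(0,2)$. Its middle ray gives three $(-2)$-curves on $X$, permuted by $\sigma$. Its two cones give the two $A_2$ points of $Y^T$. Here $\Pi$ has rank $16$ and the $F_{1,j}$ span a lattice of rank $2$. So $T$ has rank $18$, and the invariant lattices of $X$ and $X^T$ have ranks $4$ and $16$, in agreement with \cite{CP}.
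\end{ex}

\begin{ex}
Take the quartic $W=x_0^4+x_1^4+x_2^3x_3+x_2x_3^3$ with $G=J_W$, so that $m=4$. Then $|A|=32$, and the only special index is $1$, with $\ell=4$. The fan has vectors $(8,0),(3,1),(1,3),(0,8)$, and $(k_1,k_2,k_3)=(2,1,2)$. Accordingly $E_1^2=E_2^2=-3$ on $\tX$, while $p_1,p_2,p_3$ have types $A_7,A_3,A_7$. The group $\Pi$ has rank $15$ and the $F_{s,j}$ span a lattice of rank $6$. So $T$ has rank $21$, the lattice $S_X(\sigma)$ is $\langle4\rangle$, and $S_{X^T}(\sigma)$ is its mirror of rank $19$.
\end{ex}

\end{document}
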